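# A short proof of the extension theorem for continuous functions with prescribed graph dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<s\le 2$. Pellegrino and Raposo proved that a finite-dimensional subspace of $C[0,1]$ whose nonzero elements have graphs of Hausdorff dimension $s$ is contained in a complemented copy of $c_0$ with the same property. Their proof rests on a localization theorem of Liu, Shi and Zhang and on a prevalence theorem of Bayart and Heurteaux. We give a short elementary proof that needs neither, using rescaled copies of one explicit function. The same construction proves the theorem for lower box dimension, which the earlier method does not reach.

## 1. Introduction

Let $C[0,1]$ be the real Banach space of continuous functions with the supremum norm. For $f\in C[0,1]$ and $D\subset[0,1]$, write $G_f(D)=\{(x,f(x)):x\in D\}$ and $G_f=G_f([0,1])$. Throughout, $1<s\le2$ is fixed and
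$$H_s=\{f\in C[0,1]:\dim_H G_f=s\}.$$
We give a new proof of the following result.

**Theorem 1** (Pellegrino–Raposo [9]). *Let $E\subset C[0,1]$ be a finite-dimensional subspace with $E\setminus\{0\}\subset H_s$. Then there is a closed complemented subspace $F\subset C[0,1]$ such that*
$$E\subset F,\qquad F\simeq c_0,\qquad F\setminus\{0\}\subset H_s .$$

### Previous work

A set $\mathcal A\subset C[0,1]$ is *$(\alpha,\mathfrak c)$-spaceable* if $\mathcal A\cup\{0\}$ contains a subspace of Hamel dimension $\alpha$, and every such subspace lies in a closed subspace of dimension $\mathfrak c$ contained in $\mathcal A\cup\{0\}$.

Bonilla, Muñoz-Fernández, Prado-Bassas and Seoane-Sepúlveda [2] showed that $H_s\cup\{0\}$ contains a closed infinite-dimensional subspace. Liu, Zhang and Shi [8, Question 5] posed the extension problem for Hausdorff, upper box and lower box dimension; see also [7, Question 1.1]. Liu, Shi and Zhang [7] solved it for upper box dimension and proved that $H_s$ is $(p,\mathfrak c)$-spaceable for $p=1,2$. Liu and Shi [6] treated $p=1,2$ when the Hausdorff and upper box dimensions are both prescribed. Theorem 1 settles the Hausdorff case for every finite $p$.

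To my knowledge, the proof in [9] is the only previous proof of Theorem 1. It imports two substantial results.

1. **Localization** [7, Proposition 3.10]. There is a compact set of dimension $s-1$ outside which every nonzero $h\in E$ still has a graph of dimension $s$. This is one of a series of propositions built on a restriction theorem, which in turn uses Besicovitch's theorem on subsets of finite measure and Marstrand's slicing theorem. Already for $\dim E=2$ the argument is a long case analysis.
2. **The Bayart–Heurteaux theorem** [1]. On a compact set $L$ of positive dimension, a prevalent continuous function has a graph of dimension $\dim_H L+1$. Its proof uses fractional Brownian motion and energy estimates.

The copy of $c_0$ is then assembled from a doubly indexed family of pieces of the localizing set.

### What is new

The role of localization is to keep the roughness of each $h\in E$ away from the set where the new functions are rough, so that the two cannot cancel. We avoid this step. The elements of $E$ share a modulus of continuity, and we write down a function that oscillates too fast to be cancelled by any function with that modulus.

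A *modulus* is a nondecreasing function $\rho:[0,1]\to[0,\infty)$ with $\rho(t)\to0$ as $t\to0$. Let $C^\rho$ be the vector space of all $h\in C[0,1]$ for which there is a constant $C_h$ with
$$|h(x)-h(y)|\le C_h\,\rho(|x-y|)\qquad(x,y\in[0,1]).$$
The construction gives the following stronger statement, with no assumption on the dimension of $G_h$.

**Theorem 2.** *For every modulus $\rho$ there is a linear isometry $T:c_0\to C[0,1]$ with complemented range such that*
$$\dim_H G_{h+Ta}=\max\{s,\dim_H G_h\}\qquad\bigl(h\in C^\rho,\ a\in c_0\setminus\{0\}\bigr).\tag{1}$$
*The same $T$ satisfies (1) with lower or upper box dimension in place of $\dim_H$.*

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement. It treats box dimensions and recovers the other two theorems of [9]. The lower box case appears to be new; the authors of [9] point out that their construction does not cover it.

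### Tools and credit

Besides the Hahn–Banach theorem, the proof of Theorem 1 uses only two textbook facts [4].

* Hausdorff dimension is monotone, countably stable, and invariant under bi-Lipschitz maps, in particular under invertible affine maps.
* *Mass distribution principle.* Suppose a compact set $G\subset\mathbb R^2$ carries a Borel probability measure $\nu$ with $\nu(B)\le C(\operatorname{diam}B)^t$ for all sufficiently small open discs $B$. Then $\dim_H G\ge t$.

The idea of reading the digits of $y$ from a sparse set of digits of $x$, and counting the digits determined by a small square, appears in Eiderman and Larsen [3]. They use the positions $k^2$ to obtain a discontinuous function whose graph has dimension $2$. Our additional observation is that, if the positions are adapted to $\rho$, the count survives every perturbation from $C^\rho$. Affine interpolation across the gaps of a compact set is used in [5, 6, 7, 9]. The projection in Section 3 and the polynomial perturbation in Section 4 follow [9].

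## 2. One function

**Lemma 3.** *For every modulus $\rho$ there is $\varphi\in C[0,1]$ with $\varphi\ge0$, $\max\varphi=1$ and $\varphi(0)=\varphi(1)=0$ such that*
$$\dim_H G_{h+b\varphi}=\max\{s,\dim_H G_h\}\qquad(h\in C^\rho,\ b\in\mathbb R\setminus\{0\}).\tag{2}$$

*Proof.* **Construction.** Let $\Omega=\{0,1\}^{\mathbb N}$. For $0<q\le\frac12$ define
$$\pi_q(\omega)=\sum_{n\ge1}\omega_n\frac{q^n}{n}\in[0,1)\qquad(\omega\in\Omega).$$
Suppose $\omega$ and $\omega'$ first differ at position $n$. The $n$th terms of the two series differ by $q^n/n$, and the later terms contribute at most $\sum_{i>n}q^i/i\le q^n/(n+1)$. Hence
$$\frac{q^n}{2n^2}\le|\pi_q(\omega)-\pi_q(\omega')|\le2q^n.\tag{3}$$
In particular, $\pi_q$ is a homeomorphism of the compact space $\Omega$ onto its image.

Put $d=s-1$, $\lambda=2^{-1/d}\le\frac12$ and $K=\pi_\lambda(\Omega)$. Choose integers $n_1<n_2<\cdots$ such that
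$$n_k\ge k^2\qquad\text{and}\qquad\rho(2\lambda^{n_k})\le4^{-k}.\tag{4}$$
Define a continuous function on $K$ by
$$\varphi\bigl(\pi_\lambda(\omega)\bigr)=\pi_{1/2}(\omega_{n_1},\omega_{n_2},\omega_{n_3},\dots).$$
Then $0\in K$ and $\varphi(0)=0$. Set $\varphi(1)=0$ and interpolate affinely across the gaps of $K\cup\{1\}$. This gives a nonzero, nonnegative $\varphi\in C[0,1]$.

It suffices to prove (2) for $b=1$. Indeed, $h+b\varphi=b(h/b+\varphi)$, and multiplying a function by a nonzero constant does not change the dimension of its graph. Once (2) is known for all $b\neq0$, we may divide $\varphi$ by its maximum. So fix $h\in C^\rho$ and put $f=h+\varphi$.

**Reduction to a lower bound.** Fixing the first $n$ digits and using (3), we cover $K$ by $2^n=\lambda^{-nd}$ intervals of length $\lambda^n$. Thus $K\times[0,1]$ is covered by at most $2\lambda^{-ns}$ squares of side $\lambda^n$, and so $\dim_H(K\times\mathbb R)\le s$. Both $G_f(K)$ and $G_h(K)$ therefore have dimension at most $s$.

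On each of the countably many components $J$ of $[0,1]\setminus K$, the function $\varphi$ is affine. Hence $G_f(J)$ is the image of $G_h(J)$ under an invertible affine map. By countable stability,
$$\max\{s,\dim_H G_f\}=\max\{s,\dim_H G_h\}.$$
It remains to show that $\dim_H G_f\ge s$.

**The lower bound.** Define $Z:\Omega\to G_f$ by $Z(\omega)=\bigl(\pi_\lambda(\omega),f(\pi_\lambda(\omega))\bigr)$. Let $\nu$ be the image under $Z$ of the fair coin-tossing measure.

Suppose $\omega,\omega'$ first differ at position $n$, and put $x=\pi_\lambda(\omega)$, $x'=\pi_\lambda(\omega')$. By (3),
$$|x-x'|\ge\frac{2^{-n/d}}{2n^2}.\tag{5}$$
If $n=n_k$, then the subsequences $(\omega_{n_i})_i$ and $(\omega'_{n_i})_i$ first differ at position $k$, and $|x-x'|\le2\lambda^{n_k}$. So (3) and (4) give
$$|f(x)-f(x')|\ge|\varphi(x)-\varphi(x')|-|h(x)-h(x')|\ge\frac{2^{-k}}{2k^2}-C_h4^{-k}.\tag{6}$$

Fix $0<\theta<1$. There is $c>0$, independent of $\omega$ and $\omega'$, such that
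$$|Z(\omega)-Z(\omega')|\ge\begin{cases}c\,2^{-n/(\theta d)}&\text{always},\\[2pt] c\,2^{-k/\theta}&\text{if }n=n_k.\end{cases}\tag{7}$$
The first line follows from (5). The second follows from (6) for large $k$, and from (5), after decreasing $c$, for the finitely many other $k$.

Let $B$ be an open disc of diameter $c\,2^{-L}$, where $L>0$ is real. Consider the set of positions
$$S=\{n\in\mathbb N:n\le\theta dL\}\cup\{n_k:k\le\theta L\}.$$
By (7), two sequences in $Z^{-1}(B)$ cannot first differ at a position in $S$. So, once the digits outside $S$ are fixed, at most one choice of the digits in $S$ gives a sequence in $Z^{-1}(B)$. Therefore
$$\nu(B)\le2^{-|S|}.$$
Since $n_k\ge k^2$, the two parts of $S$ have at most $\sqrt L$ elements in common. As $d+1=s$, for all large $L$ we have
$$|S|\ge\theta sL-2-\sqrt L\ge\theta^2sL .$$
Thus $\nu(B)\le(\operatorname{diam}B/c)^{\theta^2s}$ for all sufficiently small open discs $B$. The mass distribution principle gives $\dim_H G_f\ge\theta^2s$. Now let $\theta\to1$. ∎

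## 3. Proof of Theorem 1

**The copy of $c_0$.** Let $\rho$ be a modulus and take $\varphi$ from Lemma 3. For $j\ge1$, the map $\tau_j(x)=2^{-j}(1+x)$ sends $[0,1]$ onto $I_j=[2^{-j},2^{1-j}]$. For $a\in c_0$ define
$$(Ta)(0)=0,\qquad (Ta)(\tau_j(x))=a_j\varphi(x)\quad(j\ge1,\ x\in[0,1]).$$
This function is well defined and continuous, because $\varphi(0)=\varphi(1)=0$ and $a_j\to0$. The map $T$ is a linear isometry. Put $N=T(c_0)$.

Choose $\xi$ with $\varphi(\xi)=1$. Then
$$Pf=T\Bigl(\bigl(f(\tau_j(\xi))-f(0)\bigr)_{j\ge1}\Bigr)$$
defines a bounded operator from $C[0,1]$ into $N$ that fixes $N$. So $P$ is a projection onto $N$.

Let $h\in C^\rho$ and $a\in c_0\setminus\{0\}$. Since $\tau_j$ is a contraction, $h\circ\tau_j\in C^\rho$. Moreover $(h+Ta)\circ\tau_j=h\circ\tau_j+a_j\varphi$. By (2) and affine invariance,
$$\dim_H G_{h+Ta}(I_j)=\begin{cases}\max\{s,\dim_H G_h(I_j)\}&\text{if }a_j\ne0,\\ \dim_H G_h(I_j)&\text{if }a_j=0.\end{cases}$$
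The intervals $I_j$ cover $(0,1]$, and some $a_j$ is nonzero. Taking the supremum over $j$ proves (1).

**Adding $E$.** Let $E$ be as in Theorem 1, with basis $h_1,\dots,h_p$ (possibly empty). By uniform continuity,
$$\rho(t)=\sum_{i=1}^p\ \sup_{|x-y|\le t}|h_i(x)-h_i(y)|$$
is a modulus, and $E\subset C^\rho$. Construct $N$ for this $\rho$ and put $F=E+N$.

Let $f=h+Ta$ be a nonzero element of $F$, with $h\in E$. If $a=0$, then $f\in E\setminus\{0\}\subset H_s$. If $a\ne0$, then $f\in H_s$ by (1), because $\dim_H G_h\le s$. Hence $F\setminus\{0\}\subset H_s$.

Finally, $F=N\oplus W$, where $W=(\mathrm{Id}-P)E$ is a finite-dimensional subspace of $\ker P$. By Hahn–Banach there is a bounded projection $Q$ of $C[0,1]$ onto $W$. The bounded operator $P+Q(\mathrm{Id}-P)$ takes values in $F$ and fixes both $N$ and $W$, so it is a projection onto $F$. Thus $F$ is closed and complemented, and $F\simeq c_0\oplus\mathbb R^{\dim W}\simeq c_0$. ∎

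## 4. Box dimensions and further consequences

*End of the proof of Theorem 2.* Only the assertion about box dimensions remains. For $m\ge0$, let $V_m(f)$ be the sum of the oscillations of $f$ over the $2^m$ closed dyadic subintervals of $[0,1]$ of length $2^{-m}$. This is a seminorm on $C[0,1]$.

Counting column by column, the number of dyadic squares of side $2^{-m}$ meeting $G_f$ is comparable to
$$D_m(f)=2^m\bigl(1+V_m(f)\bigr);$$
see [4, Proposition 11.1]. So the lower and upper box dimensions of $G_f$ are the lower and upper limits of $m^{-1}\log_2D_m(f)$.

Use the cover of $K$ from Section 2 with $n=\lceil md\rceil$, so that $\lambda^n\le2^{-m}$. It shows that $K$ meets $O(2^{md})$ of the dyadic intervals. The remaining intervals form $O(2^{md})$ blocks of consecutive intervals, and $\varphi$ is affine on each block. Each interval meeting $K$, and each block, contributes at most $1$ to $V_m(\varphi)$. Hence $V_m(\varphi)=O(2^{md})$.

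Split $[0,1]$ into $[0,2^{-m}]$ and $I_1,\dots,I_m$. Since $d>0$,
$$V_m(Ta)\le2\|a\|_\infty+\sum_{j=1}^m|a_j|\,V_{m-j}(\varphi)=O(2^{md}).$$
Consequently
$$|D_m(h+Ta)-D_m(h)|\le2^mV_m(Ta)=O(2^{ms}).$$
It follows that $\max\{2^{ms},D_m(h+Ta)\}$ and $\max\{2^{ms},D_m(h)\}$ are comparable, uniformly in $m$. If $\Delta$ denotes either box dimension, we obtain
$$\max\{s,\Delta(G_{h+Ta})\}=\max\{s,\Delta(G_h)\}.$$
For $h\in C^\rho$ and $a\neq0$, formula (1) gives $\Delta(G_{h+Ta})\ge\dim_H G_{h+Ta}\ge s$. So the left side equals $\Delta(G_{h+Ta})$. ∎

Let $\underline B_s$ and $\overline B_s$ be the sets of $f\in C[0,1]$ whose graphs have lower, respectively upper, box dimension $s$.

**Corollary 4.** *Let $\mathcal A$ be one of $H_s$, $\underline B_s$, $\overline B_s$, or the intersection of two or all three of them. Let $E\subset\mathcal A\cup\{0\}$ be a finite-dimensional subspace.*

1. *$E$ lies in a closed complemented subspace $F\subset\mathcal A\cup\{0\}$ isomorphic to $c_0$.*
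2. *$E$ lies in a dense subspace $M\subset\mathcal A\cup\{0\}$ of dimension $\mathfrak c$.*
3. *For $1\le\alpha\le\mathfrak c$, the set $\mathcal A$ is $(\alpha,\mathfrak c)$-spaceable if and only if $\alpha$ is finite.*

*Proof.* For part 1, take $F=E+N$ as in Section 3 and apply Theorem 2 to each dimension involved.

For part 2, formula (1) shows that $h+Ta\neq0$ whenever $h\in E$ and $a\ne0$. Thus $E\cap N=\{0\}$. Let $g_j\in N$ be the image under $T$ of the $j$th unit vector. Let $(p_j)$ list every polynomial with rational coefficients infinitely often. Choose a linear map $R$ from $F$ to the polynomials, not necessarily continuous, with $R|_E=0$ and $Rg_j=jp_j$. Put
$$M=\{f+Rf:f\in F\}.$$
Adding a polynomial changes a graph by a bi-Lipschitz map, which preserves all three dimensions. So for $f\in F\setminus\{0\}$ we have $f+Rf\in\mathcal A$, and in particular $f+Rf\neq0$. Hence $M\subset\mathcal A\cup\{0\}$ and $\dim M=\dim F=\mathfrak c$. The space $M$ contains $E$ and the sequence $(p_j+g_j/j)_j$, which is dense in $C[0,1]$ by the Weierstrass theorem.

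For part 3, let $\alpha$ be finite. Part 1 with $E=\{0\}$ provides an $\alpha$-dimensional subspace of $\mathcal A\cup\{0\}$, and part 1 also extends every such subspace. If $\alpha$ is infinite, some $\alpha$-dimensional subspace of $M$ contains the dense sequence above. The only closed subspace containing it is $C[0,1]$, and nonzero constants do not belong to $\mathcal A$. ∎

For $\mathcal A=H_s$ these are the three theorems of [9]. For $\mathcal A=\overline B_s$, part 3 is due to [7]. For $\mathcal A=\underline B_s$, it answers the lower box case of the spaceability question in [8, Question 5].
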